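\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\slhat}{\widehat{\mathfrak{sl}}}
\newcommand{\What}{\widehat W}
\newcommand{\Jhat}{\widehat J}
\newcommand{\Rre}{\widehat R^+_{\rm re}}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\begin{document}

\title{Affine Jack Polynomials at Negative Coupling\\ and Quantum Hall States on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
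\maketitle

\begin{abstract}
We prove a linkage principle for the affine Jack polynomials of Etingof and Kirillov, for every simple Lie algebra. For $\slhat_N$ at the coupling $k=-(r-1)/(m+1)$, we show that the polynomials with admissible highest weight have no pole and form a basis of the theta functions satisfying the $(m,r)$ wheel condition. This holds on every elliptic curve. It constructs the Jack quantum Hall states on the torus, with any number of quasiholes, and proves the generalized Pauli principle that counts them. These states span a projective representation of $SL_2(\Z)$, from which we compute their Hall viscosity averaged over moduli. At $k=-1/3$ we obtain Pfaffian formulas for affine Jack polynomials.
\end{abstract}

\section{Introduction}

Jack polynomials connect the Calogero--Sutherland model with representation theory and, at negative coupling, with the fractional quantum Hall effect. Let $m\ge1$ and $r\ge2$ be integers with $m+1$ and $r-1$ coprime, and put
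\begin{equation}\label{eq:k}
k=-\frac{r-1}{m+1}.
\end{equation}
Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} proved that the Jack polynomials $P_\nu$ with $\nu_i-\nu_{i+m}\ge r$ have no pole at this coupling and span an ideal. The ideal is cut out by a condition at the points where $m+1$ variables meet, called the wheel condition. Bernevig and Haldane \cite{BH} recognized these polynomials as quantum Hall wave functions on the plane and the sphere. The family contains the bosonic Laughlin states ($m=1$), the Moore--Read and Read--Rezayi states ($r=2$) and the Gaffnian ($m=2$, $r=3$).

The degeneracy, the modular transformations and the Hall viscosity of such a state are all defined on a torus. The wheel condition is local and makes sense there, but Jack polynomials do not. In their absence, states on the torus are counted by a rule read off from the thin torus limit: at most $m$ particles may occupy $r$ cyclically consecutive orbitals \cite{ABKW,BR}.

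Etingof and Kirillov \cite{EK} introduced theta functions which generalize Jack polynomials to affine root systems. Hara \cite{H1} described them as having three roles: they are analogues of Jack polynomials, conformal blocks on a torus, and bases of modular representations. For $\slhat_2$ and positive integer $k$ he computed them and their modular transformations; see also \cite{FSV}. We show that at the coupling \eqref{eq:k} the same functions are the missing wave functions on the torus. The results are as follows.
\begin{itemize}
\item[(1)] For any simple Lie algebra and away from the critical level, an affine Jack polynomial can have a pole in $k$ only if its shifted highest weight is conjugate to a lower one under the affine Weyl group (Theorem \ref{thm:link}).
\item[(2)] For $\slhat_N$, the affine Jack polynomials with admissible highest weight are regular at \eqref{eq:k}. They form a basis of the theta functions satisfying the wheel condition, for every modulus $\tau$ (Theorem \ref{thm:basis}).
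\item[(3)] The counting rule holds on every elliptic curve, for every flux and every number of particles $N>m$ (Theorem \ref{thm:pauli}).
\item[(4)] These states span a subrepresentation of the modular representation of \cite{EK}. For $N=mn$ particles and flux $rn$, their orbital spin per particle, averaged over $\tau$, is exactly $\frac r2-\frac{r-1}{2n}$ (Theorem \ref{thm:visc}).
\end{itemize}
As $n\to\infty$, (4) gives the value $r/2$ which Read \cite{R} derived for the Hall viscosity under a screening hypothesis. We prove the averaged statement only; the limit at a fixed $\tau$ is not treated.

The difficulty in (1) and (2) is that affine Jack polynomials are defined by a single operator, whose eigenvalues have accidental coincidences at rational $k$. In Section \ref{sec:link} we separate them with commuting first order operators acting on non-symmetric series. In Section \ref{sec:basis} the same operators show that a failure of the wheel condition would produce $m+1$ positive roots with sum zero. The heat equation then carries a dimension bound from the thin torus to every $\tau$. Section \ref{sec:mod} treats the modular group, and Section \ref{sec:pf} gives explicit formulas.

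Our first order operators are a form of the affine Dunkl operators of Cherednik \cite{C2}; see also \cite{BFV,H2}. Their compatibility with the heat operator is a counterpart of the flatness of the KZB connection \cite{CEE}, and we prove it directly. Theorem \ref{thm:link} is modelled on the linkage principle of Kac and Kazhdan \cite{KK}. The descent argument in Corollary \ref{cor:reg} is taken from \cite{FJMM}, and the use of Cherednik operators to detect wheels goes back to Kasatani \cite{Kas}. Special cases of (3) are known, notably for Laughlin states \cite{HR,KZ} and Moore--Read states \cite{GWW,RR}. A heat equation for the Laughlin state was found in \cite{ZNS}.

\section{Affine Jack polynomials and the wheel condition}

\subsection{Affine Jack polynomials}

We follow \cite{Ka} for the untwisted affine algebra of a simple Lie algebra of rank $\ell$. Its positive roots, repeated according to multiplicity, form $\widehat R^+$, and the real ones form $\Rre$. The Weyl group is $\What$, the null root is $\delta$, and $p=e^{-\delta}$. A bar denotes the finite part of a weight. We write $\mu\le\nu$ if $\nu-\mu$ is a sum of positive roots. The affine Weyl vector $\rho$ is normalized by $(\rho,\rho)=0$. For a real root $\alpha$, and in the case of $b_\alpha$ for any root, set
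\[
b_\alpha=\frac1{e^\alpha-1},\qquad u_\alpha=b_\alpha(b_\alpha+1)=u_{-\alpha}.
\]
For $\alpha>0$ these are expanded in powers of $e^{-\alpha}$. Put
\[
A=e^\rho\prod_{\alpha\in\widehat R^+}(1-e^{-\alpha}),\qquad U=\sum_{\alpha\in\Rre}(\alpha,\alpha)u_\alpha .
\]
Let $\partial_xe^\nu=(x,\nu)e^\nu$ and $\Delta e^\nu=(\nu,\nu)e^\nu$. By \cite[Theorem 6.1]{EK}, the operator
\[
M=\Delta+2k\partial_\rho+2k\sum_{\alpha\in\widehat R^+}b_\alpha\partial_\alpha
\]
can also be written as
\begin{equation}\label{eq:M}
M=(1-k)\Delta+kA^{-1}\Delta A=A^{-k}\bigl(\Delta-k(k-1)U\bigr)A^k .
\end{equation}
It acts triangularly on the orbit sums $m_\mu=\sum_{\nu\in\What\mu}e^\nu$.

Fix a level $K\ge1$ and put $\kappa=K+kh^\vee$. For a dominant integral weight $\lambda$ of level $K$, the \emph{affine Jack polynomial} is defined by
\[
\Jhat_\lambda=m_\lambda+\sum_{\mu<\lambda}c_{\lambda\mu}m_\mu,\qquad
M\Jhat_\lambda=(\lambda,\lambda+2k\rho)\Jhat_\lambda ,
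\]
where $\mu$ runs over dominant weights. The $c_{\lambda\mu}$ are rational functions of $k$. We call $\Jhat_\lambda$ \emph{regular} at a value of $k$ if none of them has a pole there.

Let $P_K^+$ be the set of dominant integral weights of level $K$ modulo $\C\delta$. If $\kappa\ne0$, each class has one representative with $(\lambda+k\rho,\lambda+k\rho)=0$. We write $J_\lambda$ for $\Jhat_\lambda$ with this representative. Thus $MJ_\lambda=0$.

\subsection{The heat equation}

Identify $\h$ with $\h^*$ and put $p=e^{2\pi i\tau}$. Suppressing the central variable, we regard $e^\nu$ as the function $p^{-a}e^{2\pi i(\bar\nu,z)}$, where $a$ is the coefficient of $\delta$ in $\nu$. The space $\Th_K(\tau)$ of Weyl invariant theta functions of level $K$ has the basis
\[
\Theta_\mu=p^{(\mu,\mu)/2K}m_\mu,\qquad \mu\in P_K^+ .
\]
Let $V_K$ be the space of holomorphic families $F(\tau)\in\Th_K(\tau)$ with $MF=0$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$ put
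\[
(F|_j\gamma)(z,\tau)=(c\tau+d)^{-j}e^{-\pi iKc(z,z)/(c\tau+d)}F\Bigl(\frac z{c\tau+d},\gamma\tau\Bigr).
\]
The following is in \cite{EK} for positive integers $k$. We check it for all $k$.

\begin{lem}\label{lem:heat}
Assume $\kappa\neq0$.
\begin{itemize}
\item[(1)] Evaluation $V_K\to\Th_K(\tau)$ is bijective for every $\tau$.
\item[(2)] If $\Jhat_\lambda$ is regular at $k$, then $J_\lambda$ converges and lies in $V_K$. For some $\epsilon>0$,
\[
J_\lambda=p^{e_\lambda}\Bigl(\Theta_\lambda+\sum_\mu O(p^\epsilon)\Theta_\mu\Bigr),\qquad
e_\lambda=-\frac{kKh^\vee}{2\kappa}\Bigl|\frac{\bar\lambda}K-\frac{\bar\rho}{h^\vee}\Bigr|^2 .
\]
\item[(3)] $V_K$ is stable under $|_j\gamma$ for $j=(1-k)K\ell/2\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
Anti-invariant theta functions are divisible by $A$. So \eqref{eq:M} shows that $M$ preserves holomorphic families of invariant theta functions. Also $M(f(p)F)=fMF-2\kappa\,pf'F$. Hence $MF=0$ is a linear ordinary differential equation for the coordinates of $F$ in the basis $\Theta_\mu$. This gives (1).

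For dominant $\mu<\lambda$ we have $(\mu,\mu)<(\lambda,\lambda)$. By triangularity the equation has a regular singularity at $p=0$, so formal solutions converge. The same inequality gives the expansion in (2) with $e_\lambda=-(\lambda,\lambda)/2K$. The stated value follows from $(\lambda+k\rho,\lambda+k\rho)=(\rho,\rho)=0$.

The operator $\Delta$ is modular covariant on functions of weight $\ell/2$, and $A$ has weight $\ell/2$. So $A^{-1}\Delta A$ is covariant in weight $0$. The two operators contain $-2p\partial_p$ with coefficients $K$ and $K+h^\vee$. In weight $j$, the failure of covariance of $M$ is therefore proportional to $(1-k)K(\ell/2-j)-k(K+h^\vee)j$, which is zero.
\end{proof}

\subsection{The wheel condition}

In this subsection $k$ is given by \eqref{eq:k}. Consider the Dunkl operators
\[
\nabla_i=\frac\partial{\partial x_i}+k\sum_{l\ne i}\frac{1-s_{il}}{x_i-x_l}
\]
in the variables $x_1,\dots,x_{m+1}$. We need the results of \cite{FJMM} only for this number of variables.

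\begin{thm}[{\cite[\S2.3, Theorem 3.1, \S4.1]{FJMM}}]\label{thm:fjmm}
The Jack polynomials $P_\nu(x_1,\dots,x_{m+1})$ with $\nu_1-\nu_{m+1}\ge r$ have no pole at $k$. Their span $I$ is an ideal of the ring of symmetric polynomials, stable under $\sum_ix_i^a\nabla_i^b$ for all $a,b\ge0$. For $r=2$ it is the ideal of the diagonal $x_1=\dots=x_{m+1}$.
\end{thm}

\begin{define}
Let $F(z_1,\dots,z_N)$ be holomorphic and symmetric in $z_1,\dots,z_{m+1}$. It satisfies the \emph{wheel condition} if, at every point with $z_1=\dots=z_{m+1}$, each homogeneous term of its Taylor series in these $m+1$ variables lies in $I$.
\end{define}

This is a system of linear differential equations along the diagonal. By Theorem \ref{thm:fjmm} it is preserved by multiplication by $S_{m+1}$-invariant functions, by $S_{m+1}$-invariant vector fields, and by $\sum_i\nabla_i^2$. Stability under the vector fields $\sum_ix_i^a\partial/\partial x_i$ also makes it independent of the local coordinate. So it makes sense for symmetric sections of $L^{\boxtimes N}$, where $L$ is a line bundle on a curve.

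Since $I$ is graded and translation invariant, a symmetric polynomial in $m+1$ variables satisfies the wheel condition exactly when it lies in $I$. For Laurent polynomials the same holds with $I^\pm=I[(x_1\cdots x_{m+1})^{-1}]$. This is spanned by the $P_\nu$ with $\nu\in\Z^{m+1}$ dominant and $\nu_1-\nu_{m+1}\ge r$.

Now take $\slhat_N$ with $N\ge m+1$, so that $\kappa=K+kN$. Regard functions on $\h$ as functions on $\C^N$ that are constant along $(1,\dots,1)$. For $a,b$ in the weight lattice $P$, the translations
\[
(t_{a,b}F)(z)=e^{\pi iK(b,b)\tau+2\pi iK(b,z)}F(z+a+\tau b)
\]
act on $\Th_K(\tau)$ and commute with $M$. The operator $t_{a,0}$ multiplies $\Theta_\lambda$ and $J_\lambda$ by a scalar. The operator $t_{0,b}$ permutes them by a rotation of the Dynkin diagram.

\begin{define}
$\W_K(\tau)$ is the space of $F\in\Th_K(\tau)$ such that every $t_{a,b}F$ satisfies the wheel condition. Its elements are called \emph{Jack states}.
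\end{define}

\section{Linkage principle}\label{sec:link}

In this section the Lie algebra is arbitrary and $k\in\C$.

\subsection{Commuting operators}

Fix a dominant integral weight $\lambda$ of level $K$. Put
\[
\Omega=\{\nu: w\nu\le\lambda\text{ for all }w\in\What\},\qquad \M=\prod_{\nu\in\Omega}\C e^\nu .
\]
For $\nu\in\Omega$ let $\nu^+$ be the dominant weight in its orbit. Let $w_\nu$ be the shortest element with $w_\nu\nu^+=\nu$, and put $\nu^\sharp=w_\nu(\nu^++k\rho)$. Write $\nu\prec\mu$ if $\nu^+<\mu^+$, or if $\nu^+=\mu^+$ and $\nu<\mu$.

For $\alpha\in\Rre$ define
\[
\theta_\alpha=b_\alpha(1-s_\alpha),\qquad
\phi_\alpha=2b_\alpha\partial_\alpha-(\alpha,\alpha)u_\alpha(1-s_\alpha).
\]
For $x$ with $(x,\delta)=0$ define
\begin{align*}
D_x&=\partial_x+k(\rho,x)+k\sum_{\alpha\in\Rre}(\alpha,x)\theta_\alpha,\\
\LL&=\Delta+2k\partial_\rho+k\sum_{\alpha\in\Rre}\phi_\alpha+2kK\ell\sum_{n\ge1}n\,b_{n\delta}.
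\end{align*}
On invariant series $\LL=M$. A simple reflection $s_i$ permutes the positive roots other than $\alpha_i$, and $b_{-\alpha}=-1-b_\alpha$. This gives
\begin{equation}\label{eq:cross}
s_iD_x-D_{s_ix}s_i=k(\alpha_i,x).
\end{equation}

\begin{lem}\label{lem:tri}
The operators $D_x$ and $\LL$ act on $\M$. Every finite subset of $\Omega$ lies in a finite set $X\subset\Omega$, independent of $k$, such that they descend to the quotient $\M_X=\prod_{\nu\in X}\C e^\nu$. Their matrices on $\M_X$ are polynomial in $k$ and triangular for $\prec$. The diagonal entries are $(\nu^\sharp,x)$ and $(\nu^\sharp,\nu^\sharp)$.
\end{lem}

\begin{proof}
Let $n=(\nu,\alpha^\vee)$. For $n\ge0$,
\[
\theta_\alpha e^\nu=\sum_{i=1}^ne^{\nu-i\alpha},\qquad
\phi_\alpha e^\nu=(\alpha,\alpha)\sum_{i=1}^{n-1}(n-i)e^{\nu-i\alpha}.
\]
For $n<0$,
\[
\theta_\alpha e^\nu=-\sum_{i=0}^{|n|-1}e^{\nu+i\alpha},\qquad
\phi_\alpha e^\nu=(\alpha,\alpha)\sum_{i=0}^{|n|-1}(|n|-i)e^{\nu+i\alpha}.
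\]
A weight $\mu$ strictly between $\nu$ and $s_\alpha\nu$ has $\mu^+<\nu^+$. So the operators are triangular. The positive real roots with $(\nu,\alpha)<0$ have sum $\rho-w_\nu\rho$, which gives the diagonal entries.

The coefficient of $e^\nu$ in $\theta_\alpha F$ or $\phi_\alpha F$ involves only the coefficients of $F$ at $\nu+i\alpha$ and $s_\alpha(\nu+i\alpha)$ with $i\ge1$. Only finitely many pairs $(i,\alpha)$ have $\nu+i\alpha\in\Omega$. Hence each coefficient of $D_xF$ or $\LL F$ depends on finitely many coefficients of $F$, at weights $\succeq\nu$. There is no infinite ascending chain for $\prec$. By K\"onig's lemma, closing a finite set under this dependence gives a finite set $X$.
\end{proof}

We use two facts about finite root systems. The operators $D_x$, defined by the same formula, commute \cite{C1}. The sum of their squares over an orthonormal basis is $\Delta+2k\partial_\rho+k\sum_{\alpha>0}\phi_\alpha$ plus a constant (see \cite{S}). Both are identities between rational functions times Weyl group elements, so they hold on any lattice of exponents.

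\begin{prop}\label{prop:comm}
$[D_x,D_y]=0$ and $[\LL,D_x]=0$.
\end{prop}

\begin{proof}
\emph{Step 1.} The commutator $[\partial_x,\theta_\alpha]$ depends on $x$ only through $(\alpha,x)$. Therefore
\[
[D_x,D_y]=k^2\sum_{\{\alpha,\beta\}}\bigl((\alpha,x)(\beta,y)-(\beta,x)(\alpha,y)\bigr)[\theta_\alpha,\theta_\beta].
\]
Group the terms by the plane spanned by $\alpha$ and $\beta$. If it contains $\delta$, the scalar factor vanishes, because $x,y\perp\delta$. Otherwise the roots in the plane form a finite root system of rank two, and the sum vanishes by the finite case.

\emph{Step 2.} By Lemma \ref{lem:tri} it suffices to evaluate $[\LL,D_x]$ on a monomial $e^\nu$. Regard the exponentials as functions on $\im\tau>0$, with the central variable restored. Away from the zeros of $A$, the series $\sum_{\alpha>0}|b_\alpha|$ and $\sum_w|e^{w\nu}|$ converge locally uniformly, also with polynomial weights. The functions $b_\alpha$, for all real roots $\alpha$, are locally uniformly bounded there. So the sums below may be rearranged, and their Fourier coefficients are those of the formal series.

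Put $\tilde\partial_x=\partial_x+k\,\partial_x\log A$, and let $\tilde\Delta$ be the Laplacian formed from these operators. Since $A$ is anti-invariant, the $\tilde\partial_x$ have the same commutation relations as the $\partial_x$, with each other, with functions and with $\What$. By \eqref{eq:M},
\[
D_x=\tilde\partial_x-kB,\qquad \LL=\tilde\Delta-k^2U+kZ,
\]
where
\[
B=\sum_{\alpha\in\Rre}(\alpha,x)b_\alpha s_\alpha,\qquad Z=\sum_{\alpha\in\Rre}(\alpha,\alpha)u_\alpha s_\alpha .
\]
Hence
\[
[\LL,D_x]=k\bigl([Z,\tilde\partial_x]-[\tilde\Delta,B]\bigr)+k^2\bigl(\partial_xU-[Z,B]\bigr)+k^3[U,B].
\]
Let a prime denote the derivative with respect to $\alpha$, so that $b_\alpha'=-u_\alpha$. The root $\alpha$ contributes $-(\alpha,x)\bigl(2u_\alpha\tilde\partial_\alpha+(\alpha,\alpha)u_\alpha'\bigr)s_\alpha$ to both $[Z,\tilde\partial_x]$ and $[\tilde\Delta,B]$. So the first term vanishes. The third vanishes because $U$ is invariant. In the second, $\partial_xU$ cancels the terms of $[Z,B]$ with two equal roots, because $u_\alpha'=u_\alpha(b_{-\alpha}-b_\alpha)$.

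Group the remaining terms of $[Z,B]$ by planes. For a plane not containing $\delta$, their sum is what the same computation leaves for a finite root system of rank two. It vanishes by the two facts recalled above.

\emph{Step 3.} Consider the plane spanned by $\delta$ and a positive finite root $\gamma$. Write $b_n,u_n,s_n$ for the objects attached to $\gamma+n\delta$, $n\in\Z$. The product $s_ns_{n-i}$ depends only on $i\ne0$. The coefficient of $s_n$ in $B$ is $(\gamma,x)(b_n+[n<0])$, where a bracket is $1$ or $0$ according to whether the condition holds. Also $s_n$ sends $\gamma+(n-i)\delta$ to $-\gamma-(n+i)\delta$. So the coefficient of $s_ns_{n-i}$ in $[Z,B]$ is $-(\gamma,\gamma)(\gamma,x)$ times
\[
\sum_{n\in\Z}\Bigl(u_n(b_{n+i}+[n\ge i])+(b_n+[n<0])u_{n+i}\Bigr)
=\sum_{n\in\Z}\Bigl(u_n(b_{n+i}+1)+b_nu_{n+i}\Bigr).
\]
Differentiating the identity $b_n(b_{n+i}+1)=(b_n-b_{n+i})/(1-p^i)$ shows that the last summand is $(u_n-u_{n+i})/(1-p^i)$. The sum telescopes to zero.
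\end{proof}

\subsection{Poles in the coupling constant}

\begin{thm}[Linkage principle]\label{thm:link}
Let $k_0\in\C$ with $K+k_0h^\vee\neq0$. Suppose that no dominant $\mu<\lambda$ satisfies
\[
\mu+k_0\rho\in\What(\lambda+k_0\rho).
\]
Then $\Jhat_\lambda$ is regular at $k_0$. Moreover, at $k=k_0$ its image in each $\M_X$ is a sum of generalized joint eigenvectors of the $D_x$ whose eigenvalues have the form $(w(\lambda+k_0\rho),x)$, $w\in\What$.
\end{thm}

\begin{proof}
The weight $\nu^\sharp$ has level $\kappa$. The numbers $(\nu^\sharp,x)$ determine it modulo $\C\delta$, and if $\kappa\ne0$ its norm then determines it completely. So at $k_0$ the joint eigenvalues of the $D_x$ and $\LL$ attached to $\nu\in\What\lambda$ differ from those attached to $\nu\notin\What\lambda$.

Fix $X$. Some linear combination of our commuting matrices separates these two groups of eigenvalues. A contour integral of its resolvent gives the spectral projector $\Pi_k$ onto the first group, and $\Pi_k$ is holomorphic near $k_0$.

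For all but finitely many $k$, the operator $\LL$ alone separates the two groups, because $(\lambda-\mu,\rho)>0$ for $\mu<\lambda$. For generic $k$ near $k_0$ we thus have $\Pi_k\Jhat_\lambda=\Jhat_\lambda$ in $\M_X$. The difference $\Jhat_\lambda-m_\lambda$ lies in the invariant subspace spanned by the lower orbits, where $\Pi_k=0$. Hence
\[
\Jhat_\lambda=\Pi_km_\lambda\quad\text{in }\M_X .
\]
The right side is holomorphic at $k_0$, and both assertions follow.
\end{proof}

\begin{cor}\label{cor:reg}
Assume $\kappa\ne0$ and put $\xi=\lambda+k\rho$. Suppose that
\begin{equation}\label{eq:pos}
\text{every real root $\beta$ with $(\xi,\beta^\vee)-k\in\Z_{\ge0}$ is positive.}
\end{equation}
Then the hypothesis of Theorem \ref{thm:link} holds at $k$. In particular, a pole of $\Jhat_\lambda$ lies either at $\kappa=0$ or at a point
\[
k=-\frac{(\lambda,\alpha^\vee)+n}{(\rho,\alpha^\vee)+1},\qquad \alpha\in\Rre,\ n\in\Z_{\ge0}.
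\]
\end{cor}

\begin{proof}
Suppose $\mu+k\rho=w\xi$ with $\mu$ dominant. For each simple root, $(\xi,w^{-1}\alpha_i^\vee)-k=(\mu,\alpha_i^\vee)\in\Z_{\ge0}$. So every $w^{-1}\alpha_i$ is positive, and $w=1$. The listed points are those where \eqref{eq:pos} fails for $\beta=-\alpha$.
\end{proof}

\section{Basis of Jack states}\label{sec:basis}

From now on the algebra is $\slhat_N$ with $N\ge m+1$, and $k$ is given by \eqref{eq:k}.

\subsection{Admissible weights}

\begin{define}
A weight $\lambda\in P_K^+$ is \emph{admissible} if
\[
(\lambda,\alpha_i+\alpha_{i+1}+\dots+\alpha_{i+m-1})\ge r\qquad\text{for all }i\in\Z/N .
\]
\end{define}

\begin{lem}\label{lem:adm}
If $\lambda$ is admissible, then $\kappa>0$ and \eqref{eq:pos} holds. Hence $\Jhat_\lambda$ is regular at $k$.
\end{lem}

\begin{proof}
Summing the inequalities gives $mK\ge rN$, so $\kappa>0$. Suppose $\beta=-\alpha$ violates \eqref{eq:pos}, where $\alpha$ is positive of height $H$. Then $(\lambda,\alpha)+k(H+1)\in\Z_{\le0}$. This forces $H+1=t(m+1)$ with $t\ge1$, and $(\lambda,\alpha)\le t(r-1)$. But $\alpha$ is a sum of $H\ge tm$ cyclically consecutive simple roots, so $(\lambda,\alpha)\ge tr$.
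\end{proof}

\subsection{The wheel condition for affine Jack polynomials}

Let $R'$ be the root system of type $A_m$ spanned by $\alpha_1,\dots,\alpha_m$. Denote its root lattice, Weyl group, Weyl vector and highest root by $Q'$, $W'$, $\rho'$ and $\theta'$. For $x\in\C R'$ let $D'_x$ be the operator obtained from $D_x$ by keeping only the roots in $R'$.

Let $\Gamma$ be a coset of $Q'$ in the set of integral weights. We identify its linear span $\C[\Gamma]$ with the Laurent polynomials in $x_1,\dots,x_{m+1}$ of one fixed degree, with $e^{\alpha_i}=x_i/x_{i+1}$. The identification is unique up to a power of $x_1\cdots x_{m+1}$.

Let $H'$ be the algebra generated by the $x_i$, the $\nabla_i$ and $W'$. Put
\[
\mathfrak a=(H'I)[(x_1\cdots x_{m+1})^{-1}].
\]
This is a graded ideal of the Laurent polynomial ring, stable under $H'$ and hence under the $D'_x$. Let $\mathbf e$ be the symmetrizer. By Weyl's theorem on polarized power sums, the symbols of the operators $\sum_ix_i^a\nabla_i^b$ generate the associated graded algebra of $\mathbf eH'\mathbf e$. Theorem \ref{thm:fjmm} therefore shows that the symmetric elements of $\mathfrak a$ form exactly $I^\pm$. We write $\mathfrak a$ also for the corresponding subspace of each $\C[\Gamma]$.

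\begin{lem}\label{lem:fin}
Every joint eigenvalue of the $D'_x$ on $\C[\Gamma]/\mathfrak a$ is $W'$-conjugate to $\nu+k\rho'$, for some dominant weight $\nu$ of $R'$ with $(\nu,\theta')\le r-1$.
\end{lem}

\begin{proof}
The space $\C[\Gamma]$ is a direct sum of finite dimensional generalized eigenspaces, with eigenvalues given by the finite version of Lemma \ref{lem:tri}. Let $\nu$ be dominant with $(\nu,\theta')\ge r$, and put $\eta=\nu+k\rho'$. Let $E$ be the sum of the generalized eigenspaces with eigenvalues in $W'\eta$. We must show that $E\subset\mathfrak a$.

The proofs of Lemma \ref{lem:adm} and Corollary \ref{cor:reg} apply to $R'$. They show that $\mu+k\rho'=w\eta$ with $\mu$ dominant forces $w=1$. So $E$ is a sum of eigenlines with distinct eigenvalues $\mu^\sharp$, one for each $\mu\in W'\nu$.

Let $\alpha\in R'$ be positive with $(\nu,\alpha)>0$. Its height $H$ is at most $m$, and $(\eta,\alpha)=(\nu,\alpha)+kH$. Since $k$ has denominator $m+1$, this is neither $0$ nor $k$. It equals $-k$ only if $H=m$ and $(\nu,\alpha)=r-1$, which is excluded. So $c=k/(\mu^\sharp,\alpha_i)$ is defined and differs from $\pm1$ whenever $s_i\mu\ne\mu$. By \eqref{eq:cross}, $s_i-c$ maps the eigenline of $\mu$ to that of $s_i\mu$. The map is nonzero because $(s_i+c)(s_i-c)=1-c^2$.

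Thus any nonzero vector of $E$ generates $E$ under the $D'_x$ and $W'$. The Jack polynomial $P_\nu$ is an eigenvector of the symmetric polynomials in the $D'_x$, with eigenvalues given by $\eta$. So it is a nonzero vector of $E\cap\mathfrak a$.
\end{proof}

\begin{prop}\label{prop:wheel}
If $\lambda$ is admissible, then $J_\lambda\in\W_K(\tau)$ for every $\tau$.
\end{prop}

\begin{proof}
Let $\mathcal A\subset\M$ be the space generated from $\Jhat_\lambda$ by the $D_x$. Since $\Jhat_\lambda$ is invariant, \eqref{eq:cross} shows that $\mathcal A$ is stable under $\What$.

For $F\in\M$ and a coset $\Gamma\subset\lambda+\sum_i\Z\alpha_i$ of $Q'$, let $F_\Gamma$ be the part of $F$ supported on $\Gamma$. The set $\Gamma\cap\Omega$ is finite, because $(\nu,\nu)\le(\lambda,\lambda)$ on $\Omega$. So $F_\Gamma\in\C[\Gamma]$. We claim that
\begin{equation}\label{eq:claim}
F_\Gamma\in\mathfrak a\qquad\text{for all }F\in\mathcal A\text{ and all }\Gamma .
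\end{equation}

Define the depth of $\Gamma$ as the sum of the coefficients in $\lambda-\Gamma$ of the simple roots outside $R'$. If the depth is negative, then $F_\Gamma=0$. Fix $\Gamma$ and assume \eqref{eq:claim} for smaller depths. For $\alpha\in\Rre\setminus R'$,
\[
(\theta_\alpha F)_\Gamma=\sum_{i\ge1}e^{-i\alpha}(F-s_\alpha F)_{\Gamma+i\alpha}.
\]
Here $F-s_\alpha F\in\mathcal A$, the coset $\Gamma+i\alpha$ has smaller depth, and multiplication by a monomial preserves $\mathfrak a$. So the right side lies in $\mathfrak a$. It follows that the map
\[
\mathcal A\longrightarrow\C[\Gamma]/\mathfrak a,\qquad F\longmapsto F_\Gamma,
\]
intertwines $D_x$ with $D'_x$ for $x\in\C R'$.

Suppose this map is nonzero. It factors through the image of $\mathcal A$ in some $\M_X$. By Theorem \ref{thm:link}, its image has a joint eigenvalue which is the restriction of a point of $\What\xi$, where $\xi=\lambda+k\rho$. By Lemma \ref{lem:fin} we may choose $w\in\What$ so that $w\xi$ restricts to $\nu+k\rho'$, with $\nu$ dominant and $(\nu,\theta')\le r-1$. Then
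\begin{align*}
(w\xi,\alpha_i)-k&=(\nu,\alpha_i)\in\Z_{\ge0}\qquad(1\le i\le m),\\
(w\xi,-\theta')-k&=r-1-(\nu,\theta')\in\Z_{\ge0}.
\end{align*}
By \eqref{eq:pos}, the roots $w^{-1}\alpha_1,\dots,w^{-1}\alpha_m$ and $-w^{-1}\theta'$ are all positive. Their sum is zero, which is impossible. This proves \eqref{eq:claim}.

Each $(\Jhat_\lambda)_\Gamma$ is symmetric, so it lies in $I^\pm$. With $x_i=e^{2\pi iz_i}$, it is an element of $I^\pm$ times an $S_{m+1}$-invariant exponential. It therefore satisfies the wheel condition, and so does the convergent sum $J_\lambda$. Finally, each $t_{a,b}J_\lambda$ is a multiple of $J_{\lambda'}$ for a rotation $\lambda'$ of $\lambda$, and $\lambda'$ is again admissible.
\end{proof}

\subsection{Completeness}

\begin{lem}\label{lem:flat}
Assume $\kappa\ne0$. If $F\in V_K$ is a Jack state for one value of $\tau$, it is a Jack state for all $\tau$. In particular, $\dim\W_K(\tau)$ is constant.
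\end{lem}

\begin{proof}
Near a generic point of the diagonal $z_1=\dots=z_{m+1}$, the function $A$ is $\prod_{i<l\le m+1}(z_i-z_l)$ times an $S_{m+1}$-invariant unit. So the equation $MF=0$ has the form
\[
4\pi i\kappa\,\partial_\tau F=\Bigl(\sum_{i\le m+1}\nabla_i^2+\sum_{i>m+1}\frac{\partial^2}{\partial z_i^2}+Y\Bigr)F.
\]
Here the $\nabla_i$ act in $z_1,\dots,z_{m+1}$, and $Y$ is an $S_{m+1}$-invariant first order operator in $z$ with holomorphic coefficients. The operator on the right, and all its $\tau$-derivatives, preserve the wheel condition.

If $F$ satisfies the condition at $\tau_0$, then by induction so does every $\partial_\tau^nF$. By analyticity $F$ satisfies it for all $\tau$, along the whole diagonal. The same applies to $t_{a,b}F\in V_K$. The last assertion follows from Lemma \ref{lem:heat}(1).
\end{proof}

\begin{lem}\label{lem:upper}
For large $\im\tau$, the dimension of $\W_K(\tau)$ is at most the number of admissible weights.
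\end{lem}

\begin{proof}
Let $F=\sum c_\nu\Theta_\nu$ be a Jack state and let $\mu$ be non-admissible. We show that
\begin{equation}\label{eq:small}
|c_\mu|\le C|p|^{1/K}\max_\nu|c_\nu|
\end{equation}
for small $p$, with $C$ independent of $F$ and $\tau$. It follows that, for small $p$, a Jack state is determined by its admissible coordinates.

After applying some $t_{0,b}$, we may assume $(\mu,\theta')<r$. Let $G$ be the part of the Fourier series of $F$ with weights in $\bar\mu+Q'$. It is an average of translates of $F$ by real vectors $a$ with $(a,Q')\subset\Z$. Each such $a$ is an element of $P$ plus a vector along the diagonal. So $G$ satisfies the wheel condition. We have
\[
G=\sum_\nu c_{[\nu]}\,p^{|\nu|^2/2K}m'_\nu .
\]
Here $\nu$ runs over the $R'$-dominant weights in $\bar\mu+Q'$, $m'_\nu$ is the $W'$-orbit sum, and $[\nu]\in P_K^+$ labels the affine orbit of $\nu$.

Jack polynomials are triangular in the orbit sums. So the finitely many $m'_\nu$ with $(\nu,\theta')<r$ form a basis of $\C[\bar\mu+Q']^{W'}$ modulo $I^\pm$. The coordinate functional $f$ dual to $m'_{\bar\mu}$ vanishes on $m'_\nu$ unless $\nu\ge\bar\mu$.

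This quotient is finite dimensional and $I^\pm$ is cut out by the wheel condition. Hence $f$ is a finite linear combination of the differential conditions that define the wheel condition. Thus $f(m'_\nu)$ grows polynomially in $\nu$, and $f(G)=0$ can be evaluated term by term. For $R'$-dominant $\nu>\bar\mu$ we have $|\nu|^2-|\bar\mu|^2\ge2$. This gives \eqref{eq:small}.
\end{proof}

\begin{thm}\label{thm:basis}
Let $k=-(r-1)/(m+1)$, $N\ge m+1$ and $\kappa\ne0$. The affine Jack polynomials $J_\lambda$ with $\lambda\in P_K^+$ admissible are regular at $k$. For every $\tau$ they form a basis of $\W_K(\tau)$.
\end{thm}

\begin{proof}
They are regular by Lemma \ref{lem:adm}, and they are Jack states by Proposition \ref{prop:wheel}. They are independent in $V_K$ by Lemma \ref{lem:heat}(2), hence independent at each $\tau$ by Lemma \ref{lem:heat}(1). By Lemmas \ref{lem:flat} and \ref{lem:upper} they span.
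\end{proof}

\subsection{Particles on a torus}

Let $L$ be a line bundle of degree $K\ge1$ on the elliptic curve $\C/(\Z+\tau\Z)$. Let $\mathcal J_{N,K}$ be the space of symmetric sections of $L^{\boxtimes N}$ satisfying the wheel condition. It is the space of $(m,r)$ states of $N$ bosons with $K$ flux quanta. When $mK>rN$ the states contain quasiholes.

\begin{thm}[Generalized Pauli principle]\label{thm:pauli}
For every $\tau$, every $L$ and every $N\ge m+1$, the dimension of $\mathcal J_{N,K}$ is the number of $K$-periodic sequences $(o_a)_{a\in\Z}$ of non-negative integers with
\[
o_1+\dots+o_K=N,\qquad o_{a+1}+\dots+o_{a+r}\le m\quad\text{for all }a .
\]
\end{thm}

\begin{proof}
After a translation of the curve, the symmetric sections are the series
\[
F=\sum_{\mathbf n\in\Z^N}c(\mathbf n)\,p^{|\mathbf n|^2/2K}e^{2\pi i(\mathbf n,z)},
\]
with $c$ invariant under $S_N\ltimes K\Z^N$. Put $z_*=\frac1N\sum z_i$ and collect the terms with $\sum n_i=s$:
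\begin{equation}\label{eq:cm}
F=\sum_{s\in\Z}p^{s^2/2NK}e^{2\pi isz_*}F_s .
\end{equation}
Then $F_s\in\Th_K(\tau)$ has weights in the class $s$ of $P/Q=\Z/N$. We have $F_{s+K}=t_{0,\bar\Lambda_1}F_s$, and $F_0,\dots,F_{K-1}$ are arbitrary in their classes. The wheel condition is invariant under translation in $z_*$. So $F$ satisfies it exactly when all the $F_s$ do, that is, when $F_0,\dots,F_{K-1}$ are Jack states.

If $\kappa\ne0$, Theorem \ref{thm:basis} now gives a basis of $\mathcal J_{N,K}$. It is indexed by the pairs $(s,\lambda)$ with $0\le s<K$ and $\lambda$ admissible of class $s$. Such a pair is a sequence of integers $(n_i)_{i\in\Z}$ with
\[
n_i\ge n_{i+1},\quad n_{i+N}=n_i-K,\quad n_i-n_{i+m}\ge r,\quad 0\le n_1+\dots+n_N<K .
\]
The last condition fixes the origin of the index $i$. Passing to $o_a=\#\{i:n_i=a\}$ gives the stated count.

If $\kappa=0$, then $N=t(m+1)$ and $K=t(r-1)$ for an integer $t$, and there is no sequence $(o_a)$. Suppose $0\ne F\in\mathcal J_{N,K}$. Let $\nu_1\le\dots\le\nu_N$ be the lexicographically smallest exponent in its Taylor series at the origin. Any $m+1$ consecutive entries form the smallest exponent of a series whose homogeneous terms lie in $I$. So $\nu_{i+m}-\nu_i\ge r$, and $\nu_N\ge tr>K$. But $\nu_N$ is the order of vanishing of a nonzero section of $L$, a contradiction.
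\end{proof}

\section{Modular transformation}\label{sec:mod}

In this section we assume that the number $d$ of admissible weights is positive.

\subsection{A subrepresentation}

\begin{prop}\label{prop:sub}
The admissible $J_\lambda$ span a subrepresentation of the projective representation of $SL_2(\Z)$ on $V_K$, in weight $j=(1-k)K(N-1)/2\kappa$. If $mK=rN$, then $j=r(N-1)/2$.
\end{prop}

\begin{proof}
A modular transformation rescales $z$, multiplies by a symmetric unit, and permutes the translations $t_{a,b}$ up to scalars. So it preserves Jack states. Apply Lemma \ref{lem:heat}(3) and Theorem \ref{thm:basis}. If $mK=rN$, then $\kappa=(1-k)N/m$.
\end{proof}

\subsection{Hall viscosity}

Write $y=\im\tau$. The physical inner product on $\Th_K(\tau)$ is
\[
\|F\|^2=\int|F(z)|^2e^{-2\pi K|\im z|^2/y}\,dz ,
\]
where $dz$ is the probability Haar measure on $\h/(Q+\tau Q)$. It is invariant under $|_0\gamma$. The $\Theta_\mu$ are orthogonal, and $\|\Theta_\mu\|^2$ is a constant times $y^{-(N-1)/2}$.

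Let $G(\tau)$ be the Gram determinant of a holomorphic basis of $\W_K(\tau)$, and put
\[
S(\tau)=\frac{4y^2}d\,\partial_\tau\partial_{\bar\tau}\log G .
\]
This is the Berry curvature per state, measured against the hyperbolic area form. It does not depend on the basis.

The same formula defines a function $S_{\rm tot}$ for $\mathcal J_{N,K}$. Its inner product is defined in the same way on $\C^N$. By \eqref{eq:cm}, a sum of $N$ copies of $\mathcal J_{N,K}$ is isometric to a sum of $K$ copies of $\W_K$, after the squared norm of the latter is multiplied by a constant times $y^{-1/2}$. Hence $S_{\rm tot}=S+\frac12$. The quotient $\bar s=S_{\rm tot}/N$ is the orbital spin per particle, and the Hall viscosity is $\frac12\hbar\bar s$ times the particle density \cite{ASZ,R}.

\begin{thm}\label{thm:visc}
The function $S$ is modular invariant. Its mean over a fundamental domain of $SL_2(\Z)$, for the hyperbolic measure, is
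\begin{equation}\label{eq:mean}
\langle S\rangle=j-\frac{12}d\sum_{\lambda\ {\rm admissible}}e_\lambda .
\end{equation}
If $N=mn$ and $K=rn$ with $n\ge2$, then
\[
\langle\bar s\rangle=\frac r2-\frac{r-1}{2n}.
\]
\end{thm}

\begin{proof}
Use the basis $J_\lambda$ and put $\Phi=y^{jd}G$. By Proposition \ref{prop:sub}, $\Phi(\gamma\tau)/\Phi(\tau)$ is a positive constant for each $\gamma$. These constants form a homomorphism $SL_2(\Z)\to\R_{>0}$, which must be trivial. So $\Phi$ is invariant, and so is
\[
S=j+\frac{4y^2}d\,\partial_\tau\partial_{\bar\tau}\log\Phi .
\]
By Theorem \ref{thm:basis}, $\Phi$ is smooth and positive on the whole upper half-plane. By Lemma \ref{lem:heat}(2), $\partial_y\log\Phi\to-4\pi\sum e_\lambda$ at the cusp. The fundamental domain has area $\pi/3$, so Green's formula gives \eqref{eq:mean}.

Let $N=mn$ and $K=rn$. All the admissibility inequalities are then equalities. So the Dynkin labels of $\lambda$ repeat $n$ times those of a dominant weight $\lambda'$ of $\slhat_m$ of level $r$, and every such $\lambda'$ occurs. Let $\bar\rho_m$ be the Weyl vector of $\mathfrak{sl}_m$. The vector $\bar\lambda-\frac rm\bar\rho$ consists of $n$ copies of $\bar\lambda'-\frac rm\bar\rho_m$. This gives
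\[
e_\lambda=(r-1)f_{\lambda'},\qquad
f_{\lambda'}=\frac{mr}{2(m+r)}\Bigl|\frac{\bar\lambda'}r-\frac{\bar\rho_m}m\Bigr|^2 .
\]
For $m=1$ this is zero.

For $m\ge2$, apply the proof of \eqref{eq:mean} to the whole space $V_r$ of $\slhat_m$ at coupling $1$, which is spanned by the characters. There $j=0$, the exponents are $-f_{\lambda'}$, and $S$ is identically $(m-1)/2$. So the average of $12f_{\lambda'}$ is $(m-1)/2$. Returning to $\slhat_N$,
\[
\langle S_{\rm tot}\rangle=\frac{r(N-1)}2-\frac{(r-1)(m-1)}2+\frac12=\frac{rN}2-\frac{m(r-1)}2 .\qedhere
\]
\end{proof}

\section{Formulas in terms of theta functions}\label{sec:pf}

For $m=1$ and $K=rN$, the only admissible weight is $r\rho$. The operator $\Delta-k(k-1)U$ in \eqref{eq:M} is unchanged by $k\mapsto1-k$, and $1-2k=r$. So $J_{r\rho}=A^r$, which is the Laughlin state.

Now take $m=r=2$, so that $k=-1/3$, and let $K=N\ge4$ be even. There are three admissible weights:
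\[
\rho,\qquad \lambda_0=2(\Lambda_0+\Lambda_2+\dots+\Lambda_{N-2}),\qquad \lambda_1=2(\Lambda_1+\Lambda_3+\dots+\Lambda_{N-1}).
\]
Let $\eta$ be Dedekind's function, and let $\vartheta_1,\dots,\vartheta_4$ be Jacobi's theta functions as in the Appendix. For $a=2,3,4$ put
\[
\Psi_a=\frac A\eta\Bigl(\frac{\vartheta_a(0)}\eta\Bigr)^{1/2}
\Pf\left(\frac{\eta^3\,\vartheta_a(z_i-z_l)}{\vartheta_a(0)\,\vartheta_1(z_i-z_l)}\right)_{1\le i,l\le N},
\]
where the diagonal entries are zero. These are the Moore--Read states on the torus \cite{GWW}, with a particular normalization in $\tau$.

\begin{thm}
At $k=-1/3$, up to nonzero constants independent of $z$ and $\tau$,
\[
J_\rho=\Psi_2,\qquad J_{\lambda_0}+J_{\lambda_1}=\Psi_3,\qquad J_{\lambda_0}-J_{\lambda_1}=\Psi_4 .
\]
\end{thm}

\begin{proof}
Each $\Psi_a$ is a nonzero element of $\Th_N(\tau)$ for every $\tau$. When three points collide, $A$ vanishes to order three and the Pfaffian has a pole of order at most one. So $\Psi_a$ is a Jack state.

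Under $t_{\bar\Lambda_1,0}$ and $t_{0,\bar\Lambda_1}$, the functions $\Psi_2,\Psi_3,\Psi_4$ have eigenvalues $(-1,1)$, $(1,1)$ and $(1,-1)$. The three left sides, which we call $F_2,F_3,F_4$, have the same eigenvalues. By Theorem \ref{thm:basis}, $\Psi_a=f_a(\tau)F_a$ with $f_a$ holomorphic and nowhere zero.

The modular group permutes the $\Psi_a$ up to constants, in weight $N-1$. This is the weight $j$ of Proposition \ref{prop:sub}. So it permutes the $F_a$ up to constants in the same way. Hence it permutes the differentials $d\log f_a$, and each of them is invariant under $\Gamma(2)$.

It remains to compare the lowest powers of $p$. In $J_\lambda$ the lowest exponent is $e_\lambda+|\bar\lambda|^2/2N$. We have
\[
e_\rho=0,\qquad e_{\lambda_0}=e_{\lambda_1}=\tfrac1{16},\qquad
|\bar\lambda_0|^2=|\bar\rho|^2-\tfrac N4,\qquad |\bar\lambda_1|^2=|\bar\rho|^2+\tfrac{3N}4 .
\]
So $F_2$ starts with $p^{|\bar\rho|^2/2N}$, and $F_3,F_4$ start with $p^{|\bar\rho|^2/2N-1/16}$. The $\Psi_a$ start with the same powers. Each $f_a$ therefore has a finite nonzero limit at $i\infty$. Thus $d\log f_a$ is a holomorphic differential on the compact modular curve of $\Gamma(2)$. This curve has genus zero, so $f_a$ is constant.
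\end{proof}

\appendix
\section{Theta functions}

Our conventions are
\begin{gather*}
\vartheta_3(v)=\sum_{n\in\Z}p^{n^2/2}e^{2\pi inv},\qquad
\vartheta_2(v)=\sum_{n\in\Z+1/2}p^{n^2/2}e^{2\pi inv},\\
\vartheta_4(v)=\vartheta_3(v+\tfrac12),\qquad \vartheta_1(v)=-\vartheta_2(v+\tfrac12),\qquad
\eta=p^{1/24}\prod_{n\ge1}(1-p^n).
\end{gather*}
For $\slhat_N$, the denominator $A$ is a constant multiple of
\[
\eta^{-(N-1)(N-2)/2}\prod_{i<l}\vartheta_1(z_i-z_l).
\]

\end{document}
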